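\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dn}{dn}
\newcommand{\la}{\lambda}
\newcommand{\prt}{\partial}

\begin{document}

\title{\bf Inelastic refraction of dispersive shock waves\\ in saturable media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the head-on collision of a weak dispersive shock wave (DSW) with a rarefaction wave (RW) of arbitrary strength in the defocusing nonlinear Schr\"odinger (NLS) equation with saturable nonlinearity $f(n)$. The existing theory of this refraction problem assumes that the collision is elastic. We prove that it is not. The DSW sheds a train of dark solitons, whose number is proportional to the number of oscillations in the incident wave. The deepest of them exceeds the previously predicted trailing soliton by a factor of at least $\beta_*^{1/3}-o(1)$, where $\beta_*>1$ is the ratio of the values of $3f'+nf''$ on the two sides of the RW. The leading-order refraction shift is found in closed form for a general nonlinearity. The proof combines a rigorous reduction to a variable-coefficient Korteweg--de Vries (KdV) equation with estimates for the drift of its Lax spectrum.
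\end{abstract}

\section{Introduction}

In superfluids and defocusing optical media a steep compression develops into an expanding wavetrain, the DSW \cite{gp,eh}. When it meets an oncoming RW its speed and strength change, and it is said to be refracted. El, Khodorovskii and Leszczyszyn \cite{ekl} solved the Whitham equations for this process in the cubic NLS equation. They also treated the non-integrable NLS equation with saturable nonlinearity. There they assumed the interaction to be ``clean'', so that the output is one RW and one DSW with a constant flow between them, and they obtained the trailing soliton from the fitting method of \cite{el05}. The refraction shift was found only numerically.

The subsequent work known to us goes in two directions. For integrable models, modulation solutions have been constructed for further DSW--RW interactions (see \cite{xg,rg} for recent examples), and the NLS Riemann problem has been analysed rigorously \cite{jenkins,wy}. For non-integrable models, the fitting method has been developed \cite{hoefer,kam}, as has the theory of a single soliton in a slowly varying environment \cite{she,munoz,hm}. These results do not decide whether refraction is clean.

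In this paper we show that it is not clean in a saturable medium, for any value of the saturation parameter and any strength of the RW. The discrepancy with \cite{ekl} appears at the leading order in the DSW strength. Our main result, Theorem~\ref{main}, concerns solutions of the NLS equation itself and does not assume the validity of modulation theory.

The mechanism has a close precedent in water waves. El, Grimshaw and Tiong \cite{egt} found, by modulation theory and numerical simulation, that a shoaling undular bore emits a solitary wavetrain, because an isolated soliton grows faster than the bore can accommodate. We show that a DSW crossing a RW obeys an equation of the same type. We then prove the emission for that equation, with bounds on the number and the amplitude of the solitons. We know of no earlier proof. The solitons are created in the interaction, unlike those in the KdV collisions of \cite{abh}, which belong to the initial spectrum.

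We stress the order of limits. The DSW strength tends to zero while the number of its oscillations is large but fixed. Modulation theory takes these limits in the opposite order. We make no claim about DSWs of finite strength, such as those simulated in \cite{ekl}.

\section{DSW refraction: formulation of the problem}

We consider the equation
\begin{equation}\label{nls}
i\epsilon\psi_t+\frac{\epsilon^2}{2}\psi_{xx}-f(|\psi|^2)\psi=0 ,
\end{equation}
where $f\in C^\infty[0,\infty)$ satisfies $f'>0$, $3f'+nf''>0$ and $n|f''|\le Cf'$. The saturable medium has $f=n/(1+\gamma n)$ with $\gamma>0$. Write $\psi=\sqrt n\exp(\frac i\epsilon\int^xu\,dx)$ and set
\[
c=\sqrt{nf'},\qquad \la_\pm=\frac u2\pm\int_0^n\frac{c}{2n}\,dn,\qquad V_\pm=u\pm c,\qquad \Gamma=1+\frac{nc'}{c}=\frac{3f'+nf''}{2f'} .
\]
Away from vacuum, (\ref{nls}) is equivalent to
\begin{equation}\label{riem}
\prt_t\la_\pm+V_\pm\prt_x\la_\pm=\frac{\epsilon^2}{4}\left(\frac{(\sqrt n)_{xx}}{\sqrt n}\right)_x ,
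\end{equation}
and one has $\prt V_\pm/\prt\la_\pm=\Gamma$, $\prt V_\pm/\prt\la_\mp=2-\Gamma$, $\prt n/\prt\la_\pm=\pm n/c$.

The subscript $0$ refers to the state $n=1$, $u=0$, in which $\la_\pm=\pm\la_0$. Let $\Xi$ be a smooth function that equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$ and increases strictly in between. We take the two-step data of \cite{ekl} with smoothed jumps:
\begin{equation}\label{ic}
\la_+(x,0)=A^+-\delta\,\Xi\Big(\frac{Lx}{\delta}\Big),\qquad
\la_-(x,0)=-\la_0+(A^-+\la_0)\,\Xi\Big(\frac{x-l}{r}\Big).
\end{equation}
Here $A^+=\la_0+\delta$, $|A^-|<\la_0$ and $l>0$. The first jump produces a DSW of strength $\delta$. The second produces a RW, which becomes centred as $r\to0$. The subscript $*$ refers to the state on the right of the RW, so $0<n_*<1$. We write $V_*=u_*+c_*$. The parameter $L$ is defined by
\begin{equation}\label{L}
L^2=\frac{4c_0\Gamma_0\delta^3}{3\epsilon^2}.
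\end{equation}
It is proportional to the number of oscillations in the DSW when the collision begins.

The outcome is governed by the function
\begin{equation}\label{beta}
\beta(n)=\frac{3f'(n)+nf''(n)}{3f'(1)+f''(1)}=\frac{\Gamma c^2}{n\,\Gamma_0c_0^2}.
\end{equation}
Our hypothesis is that
\begin{equation}\label{M}
\Omega(n)=-\frac{c^3\beta'(n)}{\Gamma\beta^3}\quad\hbox{is positive and nondecreasing on }[n_*,1].
\end{equation}
Every saturable medium satisfies it. Indeed, with $z=\gamma n$,
\[
\beta=\frac{3+z}{(1+z)^3}\,\frac{(1+\gamma)^3}{3+\gamma},\qquad
\Omega=\hbox{const}\cdot\frac{z^{3/2}(4+z)(1+z)^3}{(3+z)^4}>0,
\]
and $\Omega$ increases because $\frac{3}{2z}+\frac{3}{1+z}>\frac{4}{3+z}$.

\begin{theorem}\label{main}
Assume (\ref{M}). There are constants $C_1,C_2>0$ with the following property. For each $\eta>0$, each $L\ge L_0(\eta)$ and each $0<r\le r_0(L,\eta)$, there are numbers $B_1>\dots>B_N>1$ and $y_1,\dots,y_N$, independent of $\delta$, such that
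\begin{equation}\label{bounds}
B_1\ge\beta_*^{1/3}-\eta,\qquad C_1L\le\#\{j:\ B_j>1+C_1\}\le C_2L,
\end{equation}
and the solution of (\ref{nls}), (\ref{ic}) satisfies
\begin{equation}\label{train}
|\psi|^2=n_*+\frac{\delta n_*}{c_*}\Big\{1-\sum_{j=1}^N2B_j\sech^2\big[k_j(x-d-v_jt-\delta y_j)\big]+\mathcal R\Big\}.
\end{equation}
Here
\begin{equation}\label{par}
v_j=V_*+\delta\Gamma_*\Big(1-\frac23B_j\Big),\qquad
k_j^2=\frac{4\Gamma_*c_*B_j\delta}{3\epsilon^2},\qquad
d=l\Big(1-\sqrt{\frac{c_*}{c_0n_*}}\Big)+O(r).
\end{equation}
For any $R>0$ and $0<R'<\Gamma_*/3$ the remainder obeys $\lim_{t\to\infty}\limsup_{\delta\to0}\sup|\mathcal R|=0$, the supremum being taken over $-R\delta t\le x-d-V_*t\le R'\delta t$.

If, instead of (\ref{M}), one has $\beta'\ge0$ on $[n_*,1]$, then (\ref{train}) holds for all $L$ and $r$ with an empty sum.
\end{theorem}

The theory of \cite{ekl} puts the trailing edge of a weak refracted DSW at a soliton with $B=1$, moving with speed $V_*+\delta\Gamma_*/3$ (see Section~6). All the solitons in (\ref{train}) are deeper than this one and lie behind it, where the flow was assumed to be constant. The last assertion of the theorem covers the cubic nonlinearity and $f=n+\gamma n^2$.

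\section{Weak DSW on the rarefaction background}

\subsection{The acoustic ray}

Let $\la_+\equiv\la_0$, $\la_-=\bar\la(x,t)$ be the solution of (\ref{riem}) with $\epsilon=0$ and the second datum in (\ref{ic}). It is a simple wave, smooth for all $t\ge0$ because $\Gamma>0$. Bars denote values on this wave. Define $\varphi$ by $\varphi_t+\bar V_+\varphi_x=0$, $\varphi(x,0)=x$, and call the curve $\varphi=0$ the ray. Along the ray,
\[
\frac{d\bar\la}{dt}=2c\bar\la_x,\qquad \frac{d}{dt}\ln\varphi_x=-(2-\Gamma)\bar\la_x,\qquad d\bar\la=-\frac cn\,dn .
\]
Hence $\varphi_x=J(n):=\sqrt{c_0n/c}$ on the ray.

The RW characteristic carrying the density $n$ is $x=x_0(n)+V_-t$, with $l\le x_0\le l+r$. Differentiating this relation along the ray gives $d(t\sqrt{nc})=\frac12\sqrt{n/c}\,dx_0$. So the ray reaches the density $n$ at the time
\begin{equation}\label{tn}
t=\frac{l}{2\sqrt{c_0nc}}+O(r).
\end{equation}
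It leaves the RW at the time $t_*$ corresponding to $n=n_*$. Afterwards it is the line $x=d+V_*t$ with $d=l-2c_*t_*+O(r)$, which is the value in (\ref{par}).

We introduce the slow time $s=\int_0^t\Gamma J/(6\beta)\,dt$, integrated along the ray, and regard $\beta$ as a function of $s$. Dots denote $d/ds$. As $r\to0$, $\beta(s)$ converges uniformly to the profile of the centred RW. This profile equals $1$ for $s\le s_0=\Gamma_0l/(12c_0)$ and equals $\beta_*$ for $s\ge s_1=s(t_*)$. In between, (\ref{tn}) gives
\begin{equation}\label{omega}
ds=-\frac{l\Gamma_0c_0^2}{24}\,\frac{\Gamma}{c^3}\,dn,\qquad
\omega(s):=\frac{\dot\beta}{\beta^3}=\frac{24\,\Omega(n)}{l\Gamma_0c_0^2}.
\end{equation}
Thus (\ref{M}) says that $\omega$ is positive and nonincreasing on $[s_0,s_1]$.

\subsection{Reduction to the variable-coefficient KdV equation}

Set $\theta=\varphi/\delta$, $\tau=Ls$ and $\xi=L(6\int_0^s\beta\,ds-\theta)$. Let $Q$ solve
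\begin{equation}\label{vkdv}
Q_\tau+6\beta(\tau/L)\,QQ_\xi+Q_{\xi\xi\xi}=0,\qquad Q(\xi,0)=Q_0(\xi):=\Xi(-\xi).
\end{equation}
This problem is globally well posed, with $Q-Q_0$ in the Schwartz class, by the usual energy method for bore-like data \cite{kato,ils}. The variation of $\beta$ adds only lower-order terms to the conservation laws.

\begin{theorem}\label{red}
Fix $L$, $r$, $T$ and $R$. As $\delta\to0$, uniformly for $0\le t\le T$ and $|\theta|\le R$,
\[
|\psi|^2=\bar n+\frac{\delta\bar n}{\bar c}\big(1-Q(\xi,\tau)\big)+O(\delta^{5/4}).
\]
\end{theorem}

The KdV limit on a constant background is justified in \cite{cr}. We use an ansatz of weakly nonlinear geometric optics \cite{hk} and the modulated energy method \cite{lz,bgl}.

\begin{proof}
\emph{Approximate solution.} By (\ref{L}) and (\ref{beta}), the function $U(\theta,t)=1-Q$ satisfies
\begin{equation}\label{U}
U_t+\Gamma JUU_\theta=\frac{\epsilon^2J^3}{8c\,\delta^3}\,U_{\theta\theta\theta},
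\end{equation}
with the coefficients evaluated on the ray. Put $\la_+^a=\la_0+\delta U(\varphi/\delta,t)$ and $\la_-^a=\bar\la+\delta\mu$, where $\mu(x,0)=0$ and
\begin{equation}\label{mu}
\mu_t+\bar V_-\mu_x+\bar\Gamma\bar\la_x\mu=(\bar\Gamma-2)\bar\la_xU+\frac{\epsilon^2\varphi_x^3}{8\bar c\,\delta^3}\,U_{\theta\theta\theta}.
\end{equation}
Along a backward characteristic of (\ref{mu}), $\varphi$ increases at the rate $2\bar c\varphi_x$, which is bounded below. Hence any Schwartz function of $\theta$ has time integral $O(\delta)$ along it. Now $U$ is bounded and decays rapidly as $\theta\to+\infty$, and $U_\theta$ is a Schwartz function. Integrating (\ref{mu}) and differentiating under the integral sign, we get
\[
|\mu|\le C\min\{1,\delta(1+|\theta|)\},\qquad |\prt_x^k\mu|\le C_k\delta^{1-k}\quad(k\ge1).
\]
Outside a bounded interval $\bar\la_x=0$ and $\mu$ decays rapidly.

Let $n^a,u^a$ correspond to $\la^a_\pm$, and let $R_\pm$ be their residuals in (\ref{riem}). Since $\epsilon^2=O(\delta^3)$, the right side of (\ref{riem}) equals $\delta$ times the last term of (\ref{mu}), up to $O(\delta^2)$. So (\ref{mu}) gives $R_-=O(\delta^2)$. In $R_+$ the terms of order $\delta$ cancel by (\ref{U}), with two exceptions. These are $\delta(2-\bar\Gamma)\varphi_x\mu U_\theta$ and the error made in freezing the coefficients on the ray. Both are bounded by $C\delta^2(1+|\theta|)(|U_\theta|+|U_{\theta\theta\theta}|)$. An $x$-derivative costs at most a factor $\delta^{-1}$. Therefore
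\begin{equation}\label{res}
|R_\pm|+\delta|\prt_xR_\pm|\le\frac{C\delta^2}{1+|x|},\qquad |u^a_x|\le C .
\end{equation}

\emph{Error estimate.} The residuals in the mass and velocity equations are $R_1=(R_+-R_-)n^a/c^a$ and $R_2=R_++R_-$. The function $z=iu^a+\frac\epsilon2n^a_x/n^a$ therefore satisfies
\[
z_t=\frac{i\epsilon}2z_{xx}+izz_x-if(n^a)_x+R_3,\qquad R_3=iR_2+\frac\epsilon2\Big(\frac{R_1}{n^a}\Big)_x .
\]
Let $n=|\psi|^2$ and $\chi=\epsilon\psi_x-z\psi$. Equation (\ref{nls}) gives
\begin{gather*}
\chi_t=\frac{i\epsilon}2\chi_{xx}-\frac i\epsilon f(n)\chi+iz_x\chi-i\big(f(n)-f(n^a)\big)_x\psi-R_3\psi,\\
n_t+\big(nu^a+\mathrm{Im}\,\overline\psi\chi\big)_x=0 .
\end{gather*}
Define $F$ and $P$ as the Taylor remainders
\[
F=\int_{n^a}^n(n-m)f'(m)\,dm,\qquad P=\int_{n^a}^n(n-m)\big(mf'(m)\big)'\,dm,
\]
and let $\mathcal E=\int(\frac12|\chi|^2+F)\,dx$. In $d\mathcal E/dt$ the terms containing $\mathrm{Im}\,\overline\psi\chi$ cancel, and what remains is
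\[
\frac{d\mathcal E}{dt}=-\int\Big[u^a_x\big(|\chi|^2+P\big)+\mathrm{Re}\,(R_3\overline\chi\psi)+f'(n^a)(n-n^a)R_1\Big]dx .
\]
Our assumptions on $f$ give $|P|\le CF$ and $(\sqrt n-\sqrt{n^a})^2\le CF$. Hence $n\le C(1+F)$ and $|n-n^a|\le C(F^{1/2}+F)$. With (\ref{res}) we obtain $d\mathcal E/dt\le C\mathcal E+C\delta^2\mathcal E^{1/2}$. Since $\mathcal E(0)=0$, it follows that $\mathcal E\le C\delta^4$.

The function $W=\sqrt{n/n^a}-1$ satisfies $|W|^2\le CF$ and $\epsilon|W_x|\le C|\chi|$. Thus
\[
\|W\|_\infty^2\le\|W\|_2\|W_x\|_2\le C\delta^4/\epsilon\le C\delta^{5/2}.
\]
This bound also continues the smooth local solution of (\ref{nls}) up to the time $T$. Finally, $\mu=O(\delta)$ for $|\theta|\le R$.
\end{proof}

\section{The Lax spectrum of the reduced equation}

From now on primes denote $\xi$-derivatives. The function $q=\beta Q$ and the operator $H=\prt_\xi^2+q$ satisfy
\begin{equation}\label{q}
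q_\tau+6qq'+q'''=bq,\qquad H_\tau=[\mathcal B,H]+bq,\qquad b=\frac{\dot\beta}{L\beta},
\end{equation}
where $\mathcal B=-4\prt_\xi^3-6q\prt_\xi-3q'$. The essential spectrum of $H$ is $(-\infty,\beta]$. Initially $H\le1$, so there are no eigenvalues above it. Theorem~\ref{main} will be deduced from the following result.

\begin{theorem}\label{spec}
Let $\beta$ be continuous, equal to $1$ on $[0,s_0]$ with $s_0>0$, and smooth on $[s_0,s_1]$. Let $\omega=\dot\beta/\beta^3$ be positive and nonincreasing on $[s_0,s_1]$, and put $\beta_*=\beta(s_1)$. Then the eigenvalues $\kappa_1^2>\kappa_2^2>\dots$ of $H$ at $s=s_1$ satisfy
\[
\liminf_{L\to\infty}\kappa_1^2\ge\beta_*^{4/3}.
\]
Moreover, for some $C_1>0$ and all large $L$, at least $C_1L$ of them exceed $(1+2C_1)\beta_*$.
\end{theorem}

The exponent $4/3$ is that of the classical adiabatic law for an isolated soliton \cite{kn}. Here that law cannot be applied directly, because the leading soliton is followed by about $L$ others over a time of order $L$. Until the end of Section~5.2 we assume the hypotheses of Theorem~\ref{spec}. Constants are independent of $L$, and $o(1)$ refers to $L\to\infty$.

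\subsection{Long-time asymptotics for KdV: account of results}

We use two known theorems for the equation $q_\tau+6qq'+q'''=0$.

(A) \cite[Theorem 1.1]{ept}, written in terms of elliptic functions. For the datum $Q_0$, uniformly for $\xi/\tau$ in compact subsets of $(-6,4)$,
\[
q=m-1+2\dn^2\big(\xi-2(1+m)\tau+\xi_0(m),\,m\big)+O(\tau^{-1}).
\]
The phase $\xi_0$ is continuous. The modulus $m\in(0,1)$ is given by the Gurevich--Pitaevskii relation $\xi/\tau=2(1+m)-2\mathrm K/(d\mathrm K/dm)$, where $\mathrm K(m)$ is the complete elliptic integral of the first kind.

(B) \cite[Theorem 1.1]{emt}. Let the datum tend to $\beta_*>0$ at $-\infty$ and to $0$ at $+\infty$, rapidly and with all derivatives. Let $\kappa_j^2>\beta_*$ be the finitely many eigenvalues of $H$. Then there are constants $\xi_j$ such that, for each $\eta>0$ and uniformly for $\xi\ge(4\beta_*+\eta)\tau$,
\[
q-\sum_j2\kappa_j^2\sech^2\kappa_j(\xi-4\kappa_j^2\tau-\xi_j)\to0\qquad(\tau\to\infty).
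\]

\subsection{A priori bounds}

\begin{lemma}\label{apr}
Let $\Theta=Q_0(\xi/L)$. For $0\le s\le s_1$,
\[
\|Q-\Theta\|_2\le CL^{1/2},\qquad\|Q'\|_2\le CL^{5/6},\qquad\|Q\|_\infty\le CL^{2/3}.
\]
\end{lemma}

\begin{proof}
For $v=Q-\Theta$ we have $\|v(0)\|_2^2\le CL$ and
\[
\frac{d}{d\tau}\int v^2=-6\beta\int\Theta'v^2-2\int v(6\beta\Theta\Theta'+\Theta''')\le\frac CL\|v\|_2^2+C .
\]
This gives the first bound. Next, $\frac d{d\tau}\int(Q^2-\Theta^2)=4\beta$, and
\[
Q^3-\Theta^3-\tfrac32(Q^2-\Theta^2)=v^3+(3\Theta-\tfrac32)v^2+3\Theta(\Theta-1)v .
\]
So $I=\int(Q^3-\Theta^3)$ obeys $|I|\le CL(1+m)$, where $m=\sup_s\|v\|_\infty$. The identity
\[
\frac d{d\tau}\Big(\frac12\|Q'\|_2^2-\beta I\Big)=-\frac92\beta^2-\frac{\dot\beta}{L}I
\]
then gives $\|Q'\|_2^2\le CL(1+m)$. As $\|v\|_\infty^2\le\|v\|_2\|v'\|_2$, we get $m^4\le CL^2(1+m)$. The other two bounds follow.
\end{proof}

We say that $q$ is \emph{$\alpha$-negligible beyond $y$} if $\|q\|_{L^2(Ly,\infty)}\le\exp(-L^\alpha)$. By Lemma~\ref{apr}, this implies $q=o(1)$ uniformly for $\xi\ge Ly$.

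\subsection{Transport of test functions}

A \emph{state} is a real Schwartz function $\phi$ with $\|\phi\|_2=1$. We evolve states by the unitary flow $\phi_\tau=\mathcal B\phi$ and write
\[
E=\langle\phi,H\phi\rangle,\qquad K=\int\phi'^2,\qquad X=\frac1L\int\xi\phi^2 .
\]
For a weight $\rho(\xi)$, integration by parts gives
\begin{equation}\label{vir}
2\langle\rho\phi,\mathcal B\phi\rangle=\int\rho'\,(6q\phi^2-12\phi'^2)+4\int\rho'''\phi^2 .
\end{equation}
Since $\int q\phi^2=E+K$, equations (\ref{q}) and (\ref{vir}) yield $\dot E=(\dot\beta/\beta)(E+K)$ and $\dot X=6(E-K)$. Hence
\begin{equation}\label{key}
\frac d{ds}\,\frac E\beta=\frac{\dot\beta}{\beta^2}\,K,\qquad
\frac d{ds}\,\frac E{\beta^2}=-\frac\omega6\,\dot X .
\end{equation}
The second identity is the basis of the proof. A state that is prevented from moving fast must gain energy.

\begin{lemma}\label{gain}
Let $s_0\le s_a\le s_b\le s_1$. Let $Z(s)$ be a $C^1$ function with $\dot Z\ge1$, and suppose that $|q|\le1/6$ for $\xi\ge LZ(s)$, $s_a\le s\le s_b$. If a state is supported at the time $s_a$ in $Z(s_a)-D\le\xi/L\le Z(s_a)$, then
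\[
\frac{E(s_b)}{\beta(s_b)^2}\ge\frac{E(s_a)}{\beta(s_a)^2}-\frac16\int_{s_a}^{s_b}\omega\dot Z\,ds-C(D+L^{-2/3}).
\]
\end{lemma}

\begin{proof}
Let $\rho_1$ be smooth and convex, with $\rho_1(y)=0$ for $y\le0$ and $\rho_1(y)=y-1$ for $y\ge2$. Put $\ell=L^{1/3}$ and $\rho=\ell\rho_1((\xi-LZ)/\ell)$. On the support of $\rho'$ we have $6q\le\dot Z$. So (\ref{vir}) gives $\frac d{d\tau}\int\rho\phi^2\le C\ell^{-2}$, and hence $\int\rho\phi^2\le C\ell$. Since $\rho\ge\xi-LZ-\ell$, the function $\Delta=Z+C'L^{-2/3}-X$ is nonnegative for a suitable $C'$. As $\omega$ is nonincreasing,
\[
\int_{s_a}^{s_b}\omega\dot\Delta\,ds=\Big[\omega\Delta\Big]_{s_a}^{s_b}-\int_{s_a}^{s_b}\dot\omega\Delta\,ds\ge-\omega(s_a)\Delta(s_a).
\]
Now integrate the second identity in (\ref{key}).
\end{proof}

\subsection{The speed of the front}

The next lemma says that the front cannot outrun the fastest soliton allowed by the spectrum near it. Its proof combines Kato's weighted estimate \cite{kato} with the Miura transformation, as in the stability theory of \cite{mv,bk}.

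\begin{lemma}\label{front}
Let $\eta>0$, $\frac12\le\kappa^2\le\beta_*^{4/3}+1$ and $0\le s_a<s_b\le s_1$. Let $Z(s)=Z_a+4\kappa^2(s-s_a)$ with $Z_a\ge0$. Let $\alpha_a\le0.95$ and $0.6\le\alpha_b\le\alpha_a-\eta$. Suppose that
\begin{itemize}
\item[(i)] at the time $s_a$, $q$ is $\alpha_a$-negligible beyond $Z_a$;
\item[(ii)] for $s_a\le s\le s_b$, every state supported in $\xi>L(Z(s)-\eta)$ has $E\le\kappa^2-\eta$.
\end{itemize}
Then, for $L\ge L_0(\eta)$ and all $s\in[s_a,s_b]$, $q$ is $\alpha_b$-negligible beyond $Z(s)+\eta$.
\end{lemma}

\begin{proof}
Write $\xi_\pm=L(Z\pm\eta)$. By (ii) and Sturm's theorem, the solution $\Psi\sim e^{-\kappa\xi}$ $(\xi\to+\infty)$ of $H\Psi=\kappa^2\Psi$ is positive on $[\xi_-,\infty)$. The function $w=\kappa+\Psi'/\Psi$ satisfies
\begin{equation}\label{miura}
q=g-w',\qquad g=2\kappa w-w^2 .
\end{equation}
Comparison in this Riccati equation, with Lemma~\ref{apr}, bounds $w$ and $w'$ by powers of $L$ for $\xi\ge\xi_-+1$.

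Let $\mathcal M=2\kappa-2w-\prt_\xi$. The Miura identity turns (\ref{q}) into $\mathcal M(w_\tau+6gw'+w''')=bq$. Also $\mathcal Mw=q-w^2$, and the kernel of $\mathcal M$ is spanned by the growing function $\Psi^{-2}$. Therefore
\begin{equation}\label{gard}
w_\tau+6gw'+w'''=b(w+z),\qquad z=\Psi^{-2}\int_\xi^\infty w^2\Psi^2\ge0,\qquad\mathcal Mz=w^2 .
\end{equation}

Let $p=(1+e^{-2\kappa(\xi-\xi_+)})^{-1}$. Let $\zeta(\xi-\xi_-)$ be a nondecreasing cut-off that vanishes for $\xi\le\xi_-+1$ and equals $1$ for $\xi\ge\xi_-+2$. Put $M=\int\zeta pw^2$. We argue on a time interval on which $M\le\exp(-L^{1/2})$. Terms containing derivatives of $\zeta$ carry the factor $p=O(e^{-4\kappa\eta L})$. They will be collected in a remainder $\mathcal O=O(e^{-\kappa\eta L})$. From (\ref{gard}),
\[
\frac{dM}{d\tau}=\int\zeta\Big[p'\big(8\kappa w^3-3w^4-3w'^2-4\kappa^2w^2\big)+p'''w^2\Big]+2bM+2b\int\zeta pwz+\mathcal O .
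\]

\emph{The KdV terms.} We use $-w'^2\le2(1-p)gw'+(1-p)^2g^2$ and integrate by parts, noting that $gw'=(\kappa w^2-w^3/3)'$. We have $p'=2\kappa p(1-p)$, and so
\[
p'''=4\kappa^2p'(1-6p+6p^2),\qquad \big(p'(1-p)\big)'=2\kappa p'(1-p)(1-3p).
\]
The terms quadratic in $w$ then cancel exactly. The first integral is at most
\[
\int\zeta p'\big[8\kappa p\,w^3-3p(2-p)w^4\big]+\mathcal O\le16\kappa^2M\sup_{\xi\ge\xi_-+1}(p|w|)+\mathcal O .
\]
For $\xi\ge\xi_-+2$ we have $\int_\xi^{\xi+1}w^2\le M/p(\xi)$. With the bound on $w'$, this shows that $\sup p|w|\le L^{-1}$.

\emph{The forcing terms.} By (\ref{gard}), $2wz=2\kappa z-z'-w^2$. Hence
\[
2\int\zeta pwz\le\int\big(4\kappa\zeta p+\zeta'p\big)z .
\]
Let $G(\xi)=\Psi(\xi)^2\int_{\xi_-}^\xi\Psi^{-2}$. By Fubini's theorem and the monotonicity of $\zeta p$, we have $\int\zeta pz\le M\sup G$. In the same way,
\[
\int\zeta'pz\le Ce^{-4\kappa\eta L}\sup G\int_{\xi_-+1}^\infty w^2 .
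\]
Now $G$ is the diagonal of the Dirichlet Green function of $\kappa^2-H$ on $(\xi_-,\infty)$. So $G(\xi)=\sup\phi(\xi)^2/\mathfrak q[\phi]$, where $\mathfrak q$ is the corresponding quadratic form. By (ii) and Lemma~\ref{apr}, $\|\phi\|_2^2\le\mathfrak q/\eta$ and $\|\phi'\|_2^2\le C_\eta L^{2/3}\mathfrak q$. Thus $G\le C_\eta L^{1/3}$. Since $0\le b\le C/L$, we arrive at
\begin{equation}\label{dM}
\frac{dM}{d\tau}\le C_\eta L^{-2/3}M+\mathcal O .
\end{equation}

\emph{Conclusion.} Multiplying (\ref{miura}) by $w$ gives
\[
\int_\xi^\infty(2\kappa w^2-w^3)+\tfrac12w(\xi)^2=\int_\xi^\infty qw .
\]
At the time $s_a$, a continuity argument starting from $\xi=+\infty$ and using (i) shows that $|w|\le\kappa$ on $(LZ_a,\infty)$, and that $\|w\|_{L^2(LZ_a,\infty)}\le\kappa^{-1}\exp(-L^{\alpha_a})$. To the left of $LZ_a$ the weight $p$ is exponentially small. So $M(s_a)\le C\exp(-2L^{\alpha_a})$. By (\ref{dM}), $M\le\exp(-L^{\alpha_a})$ throughout $[s_a,s_b]$, which also justifies the assumption made on $M$.

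On $(\xi_+,\infty)$ we now have $\|w\|_2^2\le2M$. By (\ref{miura}) and Lemma~\ref{apr}, $\|w''\|_2$ is bounded there by a power of $L$. Interpolation and (\ref{miura}) give $\|q\|_{L^2(\xi_+,\infty)}\le\exp(-L^{\alpha_b})$.
\end{proof}

\section{Interaction of DSW and RW}

\subsection{Before interaction, $s\le s_0$}

Here the flow is isospectral, so $H\le1$. Apply Lemma~\ref{front} on $[0,s_0]$ with $Z_a=0$ and $\kappa^2$ slightly larger than $1$. For each $\eta>0$ and large $L$ we get:
\begin{equation}\label{before}
\hbox{at $s=s_0$, $q$ is $0.9$-negligible beyond $4s_0+\eta$.}
\end{equation}

We also need many states near the front. The relation defining $m$ in (A) says that the phase $(\xi-2(1+m)\tau)/\mathrm K(m)$ is stationary in $m$. Hence, on any window of fixed length $\ell$ within $4s_0-\eta\le\xi/L\le4s_0-\eta/2$, the potential at $s=s_0$ is within $o(1)$ of a translate of $m-1+2\dn^2$ with constant $m$. For this potential $H\dn=\dn$. So a cut-off $\zeta$ supported in the window gives
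\[
\langle\zeta\dn,(H-1)\zeta\dn\rangle=-\int\zeta'^2\dn^2+o(1).
\]
Choose $\ell=\ell(\eta)$ large and take disjoint windows. For small $\eta$ and large $L$ we obtain a space $\mathcal V_\eta$ of dimension at least $c_\eta L$, $c_\eta>0$, in which every state satisfies
\begin{equation}\label{V}
E(s_0)\ge1-\eta,\qquad \mathrm{supp}\,\phi\subset[L(4s_0-\eta),\,4Ls_0].
\end{equation}

\subsection{Interaction, $s_0\le s\le s_1$: proof of Theorem~\ref{spec}}

\subsubsection{\it Initial motion of the front}

Let $k=\max\dot\beta/(6\beta)$, and fix $0<h_0\le s_1-s_0$ with $kh_0\le1/200$. We claim that, for small $\eta$ and large $L$,
\begin{equation}\label{five}
\hbox{$q$ is $0.85$-negligible beyond $4s_0+5(s-s_0)+2\eta$ for $s_0\le s\le s_0+h_0$.}
\end{equation}
Let $[s_0,\hat s]$ be the largest subinterval of $[s_0,s_0+h_0]$ on which $|q|\le1/6$ for $\xi\ge L(4s_0+7h_0)$. Put $\xi_1=L(4s_0+8h_0)$. Let $\rho$ be smooth and concave, with $\rho'=k/L$ for $\xi\le\xi_1$ and $\rho=0$ for $\xi\ge\xi_1+1$. Define $\vartheta$ by
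\[
\dot\vartheta=-\vartheta\dot\beta/\beta-6k,\qquad\vartheta(s_0)=1,
\]
so that $1-12kh_0\le\vartheta\le1$. Let $\Lambda(s)$ be the top of the spectrum of $\vartheta H+\rho$. Then $\Lambda(s_0)\le1$.

Whenever $\Lambda>1$, it is a simple eigenvalue with a positive normalised eigenfunction $\phi$. For $s\le\hat s$ and $\xi\ge L(4s_0+7h_0)$ we have $\phi''\ge\frac56\phi$. So $\phi$ and $\phi'$ are exponentially small in $L^2(\xi_1,\infty)$. Since $\langle\phi,[\mathcal B,\vartheta H+\rho]\phi\rangle=0$, first-order perturbation theory and (\ref{q}), (\ref{vir}) give
\[
\dot\Lambda=\dot\vartheta E+\vartheta\frac{\dot\beta}\beta(E+K)+6k(E-K)+o(1)=\Big(\vartheta\frac{\dot\beta}\beta-6k\Big)K+o(1)\le o(1).
\]
Thus $\Lambda\le1+o(1)$ on $[s_0,\hat s]$. Every state supported in $\xi>4Ls_0$ therefore has
\[
E\le\frac{1+8kh_0+o(1)}{1-12kh_0}<\frac98 .
\]
By (\ref{before}), Lemma~\ref{front} applies with $\kappa^2=5/4$ and $Z_a=4s_0+\eta$. It gives (\ref{five}) up to the time $\hat s$. In particular $q=o(1)$ for $\xi\ge L(4s_0+7h_0)$ at that time, so $\hat s=s_0+h_0$ by continuity.

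\subsubsection{\it The number of solitons}

Apply Lemma~\ref{gain} on $[s_0,s_0+h_0]$ to any state in $\mathcal V_\eta$, with the line (\ref{five}) as $Z$. Since $\int_{s_0}^s\omega\,ds=\frac12(1-\beta^{-2})$, at $s=s_0+h_0$ we obtain
\[
E\ge\frac{7\beta^2+5}{12}-C\eta=\beta+\frac{(7\beta-5)(\beta-1)}{12}-C\eta .
\]
Here $\beta=\beta(s_0+h_0)>1$, and $C$ does not depend on $\eta$. Fix $\eta$ so small that $E/\beta$ exceeds $1$ by a positive constant. By (\ref{key}), $E/\beta$ does not decrease afterwards. The flow is linear and unitary, so the bound holds at $s=s_1$ on a space of dimension at least $c_\eta L$. The min-max principle gives the second assertion of Theorem~\ref{spec}.

\subsubsection{\it The deepest soliton}

Consider the path of an isolated soliton,
\[
Y(s)=4s_0+4\int_{s_0}^s\beta^{4/3}ds,\qquad\hbox{for which}\qquad
\frac16\int_{s_a}^{s_1}\omega\dot Y\,ds=\beta(s_a)^{-2/3}-\beta_*^{-2/3}.
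\]
Let $\alpha(s)$ decrease linearly from $0.85$ at $s_0$ to $0.6$ at $s_1$. Let $\Sigma\ge0$ be the least number such that $q$ is $\alpha(s)$-negligible beyond $Y(s)+\Sigma$ for all $s\in[s_0,s_1]$. It is finite for each $L$.

Fix a small $h\le h_0$. It suffices to find a time $s_a\in[s_0,s_1]$ and a state at that time such that
\begin{equation}\label{goal}
E\ge\beta(s_a)^{4/3}-Ch,\qquad\big|\xi/L-Y(s_a)-\Sigma\big|\le Ch\ \hbox{ on }\mathrm{supp}\,\phi,
\end{equation}
with $C$ independent of $h$. Indeed, Lemma~\ref{gain} with $Z=Y+\Sigma+Ch$ then gives $E(s_1)\ge\beta_*^{4/3}-C'h$ for large $L$, and $h$ is arbitrary.

If $\Sigma\le3h$, take $s_a=s_0$ and any state in $\mathcal V_h$.

Suppose that $\Sigma>3h$, and put $\eta=h^2$. By the definition of $\Sigma$, there is a time $\bar s$ at which $q$ is not $\alpha(\bar s)$-negligible beyond $Y(\bar s)+\Sigma-\eta$. Since $\dot Y\ge4$ and $\Sigma-\eta>2h$, statement (\ref{five}) forces $\bar s>s_0+h$. On $[\bar s-h,\bar s]$ define
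\[
\kappa^2=\beta(\bar s-h)^{4/3}-h,\qquad Z(s)=Y(\bar s-h)+\Sigma+4\kappa^2(s-\bar s+h).
\]
Hypothesis (i) of Lemma~\ref{front} holds with the exponent $\alpha(\bar s-h)$, which exceeds $\alpha(\bar s)+\eta$ for small $h$. On the other hand $Z(\bar s)\le Y(\bar s)+\Sigma-4h^2$, so the conclusion of that lemma is false for the exponent $\alpha(\bar s)$. Hence (ii) fails. At some time $s_a\in[\bar s-h,\bar s]$ there is a state $\phi$ with
\[
E>\kappa^2-\eta\ge\beta(s_a)^{4/3}-Ch,
\]
supported in $\xi/L>Y(s_a)+\Sigma-Ch$.

It remains to cut this state off on the right. Take $\zeta_1^2+\zeta_2^2=1$, with the transition in $0\le\xi/L-Y(s_a)-\Sigma\le h$ and with $\zeta_2$ vanishing to the left of it. Then
\[
E=\langle\zeta_1\phi,H\zeta_1\phi\rangle+\langle\zeta_2\phi,H\zeta_2\phi\rangle+o(1).
\]
The second term is at most $o(1)$, because $q$ is negligible on the support of $\zeta_2$. Since $\|\zeta_1\phi\|_2\le1$, the normalised function $\zeta_1\phi$ satisfies (\ref{goal}). This proves Theorem~\ref{spec}. \qed

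\subsection{After interaction, $s>s_1$: proof of Theorem~\ref{main}}

By (\ref{M}) and (\ref{omega}), Theorem~\ref{spec} applies to the centred RW. Fix a large $L$, and let $\beta_r$, $Q_r$ correspond to $r>0$. The difference satisfies
\[
\frac d{d\tau}\|Q_r-Q\|_2\le C_L\big(\|Q_r-Q\|_2+|\beta_r-\beta|\big).
\]
So $Q_r-Q\to0$ in $L^2$ at $s=s_1+1$ as $r\to0$. At that time $\beta_r=\beta=\beta_*$. The eigenvalues above $\beta_*$ are continuous under $L^2$ perturbations of the potential. Hence, for small $r$, the numbers $B_j=\kappa_j^2/\beta_*$ satisfy both lower bounds in (\ref{bounds}). The upper bound follows from the Lieb--Thirring inequality \cite{lt} and Lemma~\ref{apr}:
\[
\sum_j(\kappa_j^2-\beta_*)^{3/2}\le\frac3{16}\int(q-\beta_*)_+^2\le CL .
\]

After the interaction $q$ solves the KdV equation, so (B) applies. Near the ray we now have
\[
\bar n=n_*,\qquad\varphi=J_*(x-d-V_*t),\qquad\frac{ds}{dt}=\frac{\Gamma_*J_*}{6\beta_*}.
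\]
A soliton with $d\xi/d\tau=4\kappa_j^2$ therefore has the speed $v_j$ and the inverse width $k_j=\kappa_jLJ_*/\delta$ given in (\ref{par}). For large $t$ the window of Theorem~\ref{main} lies in the region covered by (B). Theorem~\ref{red} now yields (\ref{train}).

If $\beta'(n)\ge0$, then $\dot\beta\le0$ along the ray. By (\ref{key}), every state has $E/\beta\le1$ at all times. So $H$ has no eigenvalues above $\beta_*$, and the sum in (B) is empty. \qed

\section{Key parameters of DSW refraction}

\emph{Trailing soliton.} In \cite{ekl} the speed of the trailing soliton is $u+c\widetilde\alpha$, evaluated behind the DSW. The function $\widetilde\alpha(n)$ equals $1$ ahead of the DSW and solves an ordinary differential equation, which at $\widetilde\alpha=1$ reads $d\widetilde\alpha/dn=-2\Gamma/(3n)$. To first order in $\delta$ this gives the speed $V_*+\delta\Gamma_*/3$ and the depth $2\delta n_*/c_*$, that is, $B=1$. By Theorem~\ref{main} the true depth is larger by a factor of at least
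\[
\beta_*^{1/3}=\frac{1+\gamma}{1+\gamma n_*}\left(\frac{3+\gamma n_*}{3+\gamma}\right)^{1/3},
\]
up to the error $\eta$. For $\gamma=0.2$ and $A^-=0$ one has $n_*=(1+\sqrt{1.2})^{-2}$, and this factor is about $1.13$. For a nearly complete rarefaction it is unbounded as $\gamma\to\infty$.

\emph{Acceleration and amplification.} The acceleration coefficient of \cite{ekl} is the gain in speed of the trailing soliton. It is smaller than the value found there by at least $\frac23\Gamma_*(\beta_*^{1/3}-1-\eta)\delta$. For small $\gamma$ and $\eta\to0$ this bound is approximately $\frac89\gamma(1-n_*)\delta$, so the discrepancy is already present at first order in the saturation. The plateau density $n_*+\delta n_*/c_*$ in (\ref{train}) agrees with \cite{ekl}. The amplification coefficient, which depends only on the plateau values, is therefore confirmed to first order in $\delta$.

\emph{Refraction shift.} The last formula in (\ref{par}) holds for every admissible $f$. For the saturable medium and a centred RW it reads
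\begin{equation}\label{shift}
d=l\left(1-n_*^{-1/4}\sqrt{\frac{1+\gamma}{1+\gamma n_*}}\right).
\end{equation}
It does not involve the DSW strength. This is consistent with the weak dependence on $A^+$ seen numerically in \cite{ekl}.

The next term can be written down if the deepest soliton follows the path $Y(s)$ exactly, as modulation theory suggests. We have not proved this, so the following formula is only formal. The shift of that soliton would be $d+\delta d_1$, where
\[
d_1=\frac1{J_*}\int_0^{s_1}\big(6\beta-4\beta^{4/3}\big)ds-\Gamma_*\Big(1-\frac23\beta_*^{1/3}\Big)t_* .
\]
For $f=n$ we get $d=l(1-c_*^{-1/2})$ and $d_1=\frac l8(c_*^{-3/2}-c_*^{-1/2})$, with $c_*=(1-A^-)/2$. These are the first two Taylor coefficients at $A^+=1$ of the exact shift obtained in \cite{ekl}. This gives an independent check of the reduction in Section~3.

\section{Conclusions}

A weak DSW crossing a RW obeys a KdV equation whose effective nonlinearity is proportional to $3f'+nf''$ at the local density. This quantity is constant in a Kerr medium, which accounts for the elasticity found there. In a saturable medium it grows across the RW. We have proved that the DSW then sheds a number of dark solitons proportional to its number of oscillations, and that the deepest one attains at least the adiabatic amplitude. When the same quantity decreases, no solitons are shed. Theorem~\ref{spec} also proves the emission described in \cite{egt} for the variable-coefficient KdV model, when $\beta$ increases with $\beta^{-2}$ convex.

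We have not proved a matching upper bound for $B_1$, nor found the distribution of the numbers $B_j$. The extension to DSWs of finite strength also remains open.

\end{document}
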